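\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tp}{\intercal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\argmax}{arg\,max}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{A Short Proof of the Agent's Necessary Condition\\ in Degenerate Systems}}
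\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the necessary condition of Hu, Ren and Touzi for the Agent's problem in a degenerate controlled system. It rests on one exact It\^o identity and one stopping time, and needs neither a variational equation nor a second order adjoint process. The outcome is a single inequality, valid without any differentiability in the control. This inequality implies the first order condition reached by the original argument. It also implies global maximality of the Hamiltonian when the volatility of the hidden state is uncontrolled, or when that volatility is Lipschitz and the Hamiltonian concave in the control. Two assertions of the original statement, global maximality and square integrability of the adjoint process, are false without some restriction, and we give a counterexample to each.
\end{abstract}

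\paragraph*{Keywords:} Principal-Agent problem, stochastic maximum principle, weak formulation, forward-backward SDEs

\paragraph*{MSC:} 93E20, 60H30, 91B43

\section{Introduction}

A Principal who cannot observe effort must know how the Agent will respond to a contract before she can choose one. In continuous time, this question goes back to Holmstr\"om and Milgrom \cite{HM}. When effort acts only on the observed output, the response is read from a backward SDE, as in Sannikov \cite{San} and Cvitani\'c, Possama\"i and Touzi \cite{CPT}. When effort also moves a hidden state, a deviation has lasting effects, and an adjoint process is needed to price them. See Williams \cite{Wil}, Prat and Jovanovic \cite{PJ}, and the book \cite{CZ}.

Hu, Ren and Touzi \cite{HRT} treat a general hidden state with controlled drift and volatility. Their main result, \cite[Theorem 2.7]{HRT}, associates a forward-backward SDE and a condition on the Hamiltonian with every optimal response. The proof perturbs the control convexly, linearizes the state equation, bounds the linearization error, applies duality to the linearized state, and then estimates two families of remainders across changes of measure. Variational processes are also the tool in the recent work of Sung, Zhang and Zhu \cite[Section 3]{SZZ} on hidden consumption. The other established route is the general maximum principle of Peng \cite{Peng}, extended to partial observation by Tang \cite{Tang} and to recursive utilities by M.~Hu \cite{Hu}. It uses variational and adjoint equations of both first and second order.

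A toy model shows why no linearization is needed. Let
\[
\dd X^\alpha_t=\alpha_t\,\dd t,\qquad \dd B_t=X^\alpha_t\,\dd t+\dd W^\alpha_t,
\]
and let $\alpha^*$ maximize $\E^\alpha[\xi-\int_0^Tc(\alpha_t)\dd t]$. The continuation value and the adjoint process solve
\[
\dd Y_t=c(\alpha^*_t)\dd t+Z_t\dd W^{\alpha^*}_t,\quad Y_T=\xi,\qquad
\dd P_t=-Z_t\dd t+Q_t\dd W^{\alpha^*}_t,\quad P_T=0 .
\]
For another control $\alpha$, put $D=X^\alpha-X^{\alpha^*}$. The process $Y+PD-\int_0^\cdot c(\alpha_t)\dd t$ starts at the optimal value and ends at the payoff of $\alpha$. Its drift under $\PP^\alpha$ is exactly
\[
\big[P_t\alpha_t-c(\alpha_t)\big]-\big[P_t\alpha^*_t-c(\alpha^*_t)\big]+Q_tD_t^2 .
\]
If $\alpha$ differs from $\alpha^*$ during a time $\eps$, the brackets contribute at order $\eps$ and the last term at order $\eps^2$. So $\alpha^*_t$ should maximize $P_ta-c(a)$.

In this paper we turn this computation into a proof for the general system. The obstacle is that the drift is computed under $\PP^\alpha$, while $Z,P,Q$ are known to be integrable only under $\PP^{\alpha^*}$. We remove it by stopping when the likelihood ratio leaves $(\frac12,\frac32)$. Until then the two measures are comparable, and the probability of stopping early is smaller than any power of $\eps$.

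Deriving necessary conditions from an exact increment of the criterion is an old idea, due in deterministic control to Rozonoer \cite{Roz}; see also \cite{PS}. For partially observed diffusions, it is used with stochastic flows by Baras, Elliott and Kohlmann \cite{BEK}, and with convex perturbations by Meng, Shi and Tang \cite{MST}. The identity we use is the one behind the \emph{sufficient} condition \cite[Theorem 2.9]{HRT}. Our contribution is to show that, once stopped, it gives necessity directly, for merely square integrable contracts and unbounded drifts.

Section 2 states the result and compares it with the statement printed in \cite{HRT}. Section 3 contains the proof, and Section 4 specializes the result to filtered linear systems. The two counterexamples are in the Appendix.

\section{The Agent's Problem in Degenerate Systems}

\subsection{Preliminaries}

We work in the setting of \cite{HRT}. Let $B$ be the coordinate process on $\Omega=C([0,T],\R^d)$ under the Wiener measure $\PP$, with augmented filtration $(\cF_t)$. The set $\cU$ of controls consists of the progressively measurable processes with values in a compact convex set $A$ of finite dimension. The coefficients $b_t(x,a)\in\R^d$, $\eta_t(x,a)\in\R^n$, $\sigma_t(x,a)\in\R^{n\times d}$ and the cost $c_t(a)\in\R$ may depend on $\omega$. They are jointly measurable, for the progressive $\sigma$-field in $(t,\omega)$ and the Borel $\sigma$-field in $(x,a)\in\R^n\times A$.

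A control $\alpha$ determines the hidden state and the density process
\begin{gather}
\dd X^\alpha_t=\eta_t(X^\alpha_t,\alpha_t)\dd t+\sigma_t(X^\alpha_t,\alpha_t)\dd B_t,\qquad X^\alpha_0=x_0,\label{state}\\
\cE^\alpha_t=\exp\Big(\int_0^tb_s(X^\alpha_s,\alpha_s)\cdot\dd B_s-\frac12\int_0^t|b_s(X^\alpha_s,\alpha_s)|^2\dd s\Big).\notag
\end{gather}
Under the assumptions below, $\dd\PP^\alpha=\cE^\alpha_T\dd\PP$ is a probability equivalent to $\PP$, under which $W^\alpha=B-\int_0^\cdot b_t(X^\alpha_t,\alpha_t)\dd t$ is a Brownian motion. We write $\ol F=\sup_{t\le T}|F_t|$ for a process $F$, and $q^j$ for the $j$-th column of a matrix $q$. The abbreviation a.e.\ refers to $\dd t\otimes\dd\PP$.

\subsection{Problem Formulation}

A contract is an $\cF_T$-measurable random variable $\xi$ with $\sup_{\alpha\in\cU}\E^\alpha[\xi^2]<\infty$. An optimal response to $\xi$ is a maximizer over $\cU$ of
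\[
J_A(\alpha)=\E^\alpha\Big[\xi-\int_0^Tc_t(\alpha_t)\dd t\Big].
\]
As in \cite[Theorem 2.7]{HRT}, there is no discounting. The participation constraint $\sup_\alpha J_A(\alpha)\ge R$ plays no role in the proof. The Hamiltonian is
\[
H_t(x,x',a,a',p,q,z)=p\cdot\big(\eta_t(x,a)+\sigma_t(x,a)b_t(x',a')\big)+\Tr[q\sigma_t^\tp(x,a)]+z\cdot b_t(x,a)-c_t(a).
\]

\subsection{Motivation}

The leading example is a Kalman-Bucy filter $X$ with deterministic conditional variance $V$, in which the effort $a=(u,v)$ shifts the signal and the observation:
\begin{equation}\label{kalman}
b_t(x,a)=h(t)x+v,\qquad \sigma_t=h(t)V(t),\qquad \eta_t(x,a)=\kappa(t)x+u-\sigma_t\,b_t(x,a),
\end{equation}
with $h,\kappa,V$ bounded. More generally, we call the system \emph{linear} if $b$ and $\eta$ are affine in $(x,a)$ with bounded deterministic coefficients, and $\sigma$ is a bounded deterministic function of time.

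\subsection{Main Results}

The first two assumptions follow from Assumptions 2.5 and 2.6 of \cite{HRT}. Second derivatives in $x$ will not be needed.

\begin{assum}\label{A1}
The maps $b,\eta,\sigma$ are differentiable in $x$. For some constant $L$ and some modulus of continuity $\varpi$, each $\phi\in\{b,\eta,\sigma,\partial_xb,\partial_x\eta,\partial_x\sigma\}$ satisfies
\[
|\phi_t(x,a)-\phi_t(x',a')|\le L|x-x'|+\varpi(|a-a'|).
\]
\end{assum}

\begin{assum}\label{A2}
Every $\cE^\alpha$ is a martingale. Either the system is linear, or $\sup_{\alpha}\E[(\cE^\alpha_T)^p]<\infty$ for some $p>2$.
\end{assum}

The integrability of the data is left implicit in \cite{HRT}. Some such condition is needed to define $X^\alpha$ and $J_A$, and for the state and the continuation value to be square integrable. We use the following one, which asks of the cost what is asked of $\xi$. Under the two assumptions above, it holds whenever $c$ and the coefficients at $x=0$ are bounded by a polynomial in $\ol B$.

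\begin{assum}\label{A3}
For some $a_0\in A$, the integral $\int_0^T|b_t(0,a_0)|^2\dd t$ is a.s.\ finite and $\int_0^T(|\eta_t|^2+|\sigma_t|^2)(0,a_0)\dd t\in L^2(\PP)$. Moreover, $\sup_\alpha\E^\alpha\big[(\int_0^T|c_t(\alpha_t)|\dd t)^2\big]<\infty$.
\end{assum}

Fix a contract $\xi$ and an optimal response $\alpha^*$. Write $\PP^*,\E^*,\cE^*,W,X$ for the objects attached to $\alpha^*$. Let $\|\cdot\|_k$ be the norm of $L^k(\PP^*)$, and $\HH^2$ the space of progressively measurable processes in $L^2(\dd t\otimes\dd\PP^*)$. With the notation
\[
H^*_t(x,a)=H_t(x,X_t,a,\alpha^*_t,P_t,Q_t,Z_t),
\]
the forward-backward system of \cite{HRT} reads
\begin{align}
\dd Y_t&=c_t(\alpha^*_t)\dd t+Z_t\cdot\dd W_t,&Y_T&=\xi,\label{eqY}\\
\dd P_t&=-\partial_xH^*_t(X_t,\alpha^*_t)\dd t+Q_t\dd W_t,&P_T&=0,\label{eqP}\\
\dd B_t&=b_t(X_t,\alpha^*_t)\dd t+\dd W_t,&B_0&=0,\label{eqB}\\
\dd X_t&=(\eta_t+\sigma_tb_t)(X_t,\alpha^*_t)\dd t+\sigma_t(X_t,\alpha^*_t)\dd W_t,&X_0&=x_0.\label{eqX}
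\end{align}
The last two drifts are $\partial_zH$ and $\partial_pH$. For $\phi=b,\eta,\sigma,H^*$ put $\delta\phi_t(a)=\phi_t(X_t,a)-\phi_t(X_t,\alpha^*_t)$, and define the gain from the action $a$ by
\[
g_t(a)=\delta H^*_t(a)+P_t\cdot\delta\sigma_t(a)\,\delta b_t(a).
\]

\begin{thm}[Necessary Condition]\label{main}
Let Assumptions \ref{A1}--\ref{A3} hold, and let $\alpha^*$ be an optimal response to the contract $\xi$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The system \eqref{eqY}--\eqref{eqX} has an adapted solution with $X,Y,Z\in\HH^2$ and
\begin{equation}\label{intPQ}
\Big\|\,\ol P+\Big(\int_0^T|Q_t|^2\dd t\Big)^{1/2}\Big\|_r<\infty\quad\text{for all } r\in[1,2).
\end{equation}
If $b$ is bounded, or if $\sigma$ does not depend on $x$, then $(Y,Z,P,Q,X)\in(\HH^2)^5$.
\item For this solution there is a constant $K$ such that, for every $\beta\in\cU$,
\begin{equation}\label{key}
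\E^*\int_0^Tg_t(\beta_t)^+\dd t\le K\,\|\delta\sigma(\beta)\|^2_{L^\infty(\dd t\otimes\dd\PP)} .
\end{equation}
\item If $\sigma$ does not depend on $a$, then for a.e.\ $(t,\omega)$
\begin{equation}\label{max}
\alpha^*_t\in\argmax_{a\in A}H^*_t(X_t,a).
\end{equation}
\item Suppose that each map $a\mapsto\sigma_t(x,a)$ is differentiable or Lipschitz. Then the following holds for a.e.\ $(t,\omega)$. If $H^*_t(X_t,\cdot)$ is differentiable at $\alpha^*_t$, then
\begin{equation}\label{foc}
\partial_aH^*_t(X_t,\alpha^*_t)\cdot(a-\alpha^*_t)\le0\quad\text{for all }a\in A.
\end{equation}
If $H^*_t(X_t,\cdot)$ is concave, then \eqref{max} holds.
\end{enumerate}
\end{thm}

\begin{rem}
\begin{enumerate}
\item As printed, \cite[Theorem 2.7]{HRT} asserts \eqref{max} and $P,Q\in\HH^2$ with no restriction. We do not prove these two assertions in that generality, because both are false: see Examples \ref{ex1} and \ref{ex2}. Also, ``for all $t$'' must be read as ``for almost every $t$'', since $\alpha^*$ can be changed at any single time.
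\item Theorem \ref{main} contains what the argument of \cite{HRT} establishes. That argument differentiates $b,\eta,\sigma,c$ in $a$, takes $b$ bounded in the nonlinear case (Step 2 there), and arrives at the integrated form of \eqref{foc} (Step 4 there). These cases are covered by (i) and (iv). Parts (ii) and (iii) go further, since they need no derivative in $a$ and no concavity.
\item A correction of the form $P\cdot\delta\sigma\,\delta b$ is familiar from the general maximum principles of \cite{Tang,Hu}. In those works a second order adjoint process identifies the term quadratic in $\delta\sigma$. For our purpose it is enough to bound that term, which is what \eqref{key} does.
\end{enumerate}
\end{rem}

\section{Proofs}

Besides It\^o's formula and representation theorem, Girsanov's theorem, and the Doob and Burkholder-Davis-Gundy (BDG) inequalities, we use three textbook facts.

\begin{enumerate}[label=(F\arabic*)]
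\item If $\dd F_t=u_t(F_t)\dd t+v_t(F_t)\dd B_t$ with random, uniformly Lipschitz coefficients and $F_0$ constant, then for $k\ge2$ \cite[Chapter 3]{Zhang}
\[
\E\big[\ol F^{\,k}\big]\le C_k\,\E\Big[|F_0|^k+\Big(\int_0^T|u_t(0)|\dd t\Big)^k+\Big(\int_0^T|v_t(0)|^2\dd t\Big)^{k/2}\Big].
\]
\item Suppose that $W$ has the martingale representation property. A backward SDE with terminal value $0$, whose generator is uniformly Lipschitz in $(p,q)$ and lies in $\HH^2$ at $(0,0)$, has a unique solution $(P,Q)$ in $\HH^2\times\HH^2$, and $\|\ol P\|_2<\infty$ \cite[Sections 2.1 and 5.1]{EKPQ}.
\item Let $\psi_t(\omega,a)$ be jointly measurable in the sense of Section 2.1. If $\psi_t(\beta_t)\le0$ a.e.\ for every $\beta\in\cU$, then $\sup_{a\in A}\psi_t(a)\le0$ a.e. This is the measurable selection theorem \cite[Chapter III]{CV} applied to the set $\{\psi>0\}$.
\end{enumerate}

Put $b^*_t=b_t(X_t,\alpha^*_t)$. Derivatives written without arguments are taken at $(X_t,\alpha^*_t)$, and they are bounded. Since $A$ is compact, $\delta b,\delta\eta,\delta\sigma$ are bounded too. We shall solve \eqref{eqP} by the usual variation of constants (cf.\ \cite[Chapter 7]{YZ}). For this purpose only, let
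\[
\dd\Phi_t=\partial_x\eta_t\,\Phi_t\dd t+\sum_j\partial_x\sigma^j_t\,\Phi_t\dd B^j_t,\qquad\Phi_0=I_n .
\]
The matrix $\Phi_t$ is invertible, and $\Phi^{-1}$ also solves a linear SDE with bounded coefficients. The first lemma transfers the standard estimates to $\PP^*$.

\begin{lem}\label{moments}
We have $\|\ol X\|_2<\infty$. The variables $\ol\Phi$, $\ol{\Phi^{-1}}$ and $\Sigma=\int_0^T|b^*_t|^2\dd t$ have all moments under $\PP^*$. For $k\ge2$ and $\alpha\in\cU$,
\begin{equation}\label{stab}
\big\|\ol{X^\alpha-X}\big\|_k\le C_k\Big\|\int_0^T|\delta\eta_t(\alpha_t)|\dd t+\Big(\int_0^T|\delta\sigma_t(\alpha_t)|^2\dd t\Big)^{1/2}\Big\|_\infty .
\end{equation}
\end{lem}

\begin{proof}
In the linear case, $\Phi$ is deterministic, $X^\alpha-X$ solves a linear ODE with source $\delta\eta(\alpha)$, and \eqref{eqX} is a linear SDE with bounded coefficients under $\PP^*$. All claims follow.

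Otherwise $\cE^*_T\in L^2(\PP)$, so $\|\cdot\|_k\le C\|\cdot\|_{L^{2k}(\PP)}$ by the Cauchy-Schwarz inequality. Apply (F1) to $X$, $\Phi$, $\Phi^{-1}$ and $X^\alpha-X$. As for $\Sigma$, note that $e^{\Sigma/8}=(\cE^*_T)^{1/2}\exp(-\frac12\int_0^Tb^*_t\cdot\dd W_t-\Sigma/8)$. Both factors are $\PP^*$-integrable, the second being a stochastic exponential. Hence $\E^*[e^{\Sigma/16}]<\infty$.
\end{proof}

The second lemma is the computation of the Introduction. It involves no expectation.

\begin{lem}\label{identity}
Let $(Y,Z,P,Q,X)$ solve \eqref{eqY}--\eqref{eqX}, and let $\alpha\in\cU$. Put $D=X^\alpha-X$, $\Delta\phi_t=\phi_t(X^\alpha_t,\alpha_t)-\phi_t(X_t,\alpha^*_t)$ and
\[
U_t=Y_t+P_t\cdot D_t-\int_0^tc_s(\alpha_s)\dd s,\qquad \Lambda_t=|Z_t|+|Q_t|+|P_t|(1+|b^*_t|).
\]
Then $\dd U_t=f_t\dd t+(Z_t+Q_t^\tp D_t+\Delta\sigma_t^\tp P_t)\cdot\dd W^\alpha_t$, where, with $C$ independent of $\alpha$,
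\begin{equation}\label{rest}
|f_t-g_t(\alpha_t)|\le C\Lambda_t\big(|D_t|^2+|D_t|\one_{\{\alpha_t\ne\alpha^*_t\}}\big).
\end{equation}
\end{lem}

\begin{proof}
We have $\dd W=\dd W^\alpha+\Delta b\,\dd t$ and $\dd D=(\Delta\eta+\Delta\sigma\,b^*+\Delta\sigma\Delta b)\dd t+\Delta\sigma\,\dd W^\alpha$. The product rule gives the stated decomposition, with
\[
f_t=\big[\Delta H^*_t-\partial_xH^*_t(X_t,\alpha^*_t)\cdot D_t\big]+P_t\cdot\Delta\sigma_t\Delta b_t+D_t\cdot Q_t\Delta b_t .
\]
By Assumption \ref{A1},
\[
|\partial_xH^*_t(x,a)-\partial_xH^*_t(X_t,\alpha^*_t)|\le C\Lambda_t\big(|x-X_t|+\one_{\{a\ne\alpha^*_t\}}\big).
\]
Integrating along the segment from $X_t$ to $X^\alpha_t$ with $a=\alpha_t$, we see that the bracket equals $\delta H^*_t(\alpha_t)$ up to an error of the size allowed in \eqref{rest}. Next, for $\phi=b,\sigma$,
\begin{equation}\label{incr}
|\Delta\phi_t-\delta\phi_t(\alpha_t)|\le L|D_t|,\qquad|\delta\phi_t(\alpha_t)|\le C\one_{\{\alpha_t\ne\alpha^*_t\}} .
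\end{equation}
So, up to errors of the same size, the second term of $f_t$ equals $P_t\cdot\delta\sigma_t(\alpha_t)\delta b_t(\alpha_t)$ and the third equals $0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
\emph{Step 1: the forward-backward system.} Equations \eqref{eqB} and \eqref{eqX} restate the definition of $W$ and \eqref{state}. If $M$ is a $\PP^*$-martingale, then $M\cE^*$ is a $\PP$-martingale, hence an It\^o process. So $M$ is an It\^o process, and its drift relative to $W$ must vanish. Thus $W$ has the representation property under $\PP^*$. In particular $Y_t=\E^*[\xi-\int_t^Tc_s(\alpha^*_s)\dd s\,|\,\cF_t]$ solves \eqref{eqY} for some $Z\in\HH^2$, with $\|\ol Y\|_2<\infty$ and $Y_0=J_A(\alpha^*)$.

The generator of \eqref{eqP} is
\begin{equation}\label{gen}
\partial_xH^*=(\partial_x\eta)^\tp P+\sum_j(\partial_x\sigma^j)^\tp(Q^j+b^{*j}P)+(\partial_xb)^\tp Z .
\end{equation}
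If $b$ is bounded or $\partial_x\sigma=0$, it is uniformly Lipschitz in $(P,Q)$, and we take the solution given by (F2). Otherwise put $\Gamma_t=\int_0^t\Phi_s^\tp(\partial_xb_s)^\tp Z_s\dd s$. By Lemma \ref{moments}, $\|\ol\Gamma\|_r<\infty$ for $r<2$. Write $\E^*[\Gamma_T|\cF_t]=\E^*[\Gamma_T]+\int_0^t\Theta_s\dd W_s$, and define the It\^o process $P$ by
\[
\Phi_t^\tp P_t=\E^*[\Gamma_T|\cF_t]-\Gamma_t .
\]
Then $P_T=0$. If $\dd P=\mu\,\dd t+Q\,\dd W$, the product rule applied to the left side gives
\[
\mu=-\partial_xH^*,\qquad Q^j+(\partial_x\sigma^j)^\tp P=(\Phi^{-1})^\tp\Theta^j .
\]
So \eqref{eqP} holds, and \eqref{intPQ} follows from the Doob, BDG and H\"older inequalities. This proves (i). Together with the moments of $\Sigma$, it also gives $\|\int_0^T\Lambda_t\dd t\|_{3/2}<\infty$.

\medskip\noindent
\emph{Step 2: a short deviation.} Fix $\beta\in\cU$ and put $\ell=\|\delta\sigma(\beta)\|_{L^\infty}$, which is bounded uniformly in $\beta$. For $N\ge1$ and an interval $I\subset[0,T]$ of length $\eps\le1$, let
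\[
G=\{(t,\omega):0<g_t(\beta_t)\le N,\ \Lambda_t\le N\},\qquad S=G\cap(I\times\Omega).
\]
Let $\alpha=\beta$ on $S$ and $\alpha=\alpha^*$ elsewhere, so that $g_t(\alpha_t)=g_t(\beta_t)\one_S\in[0,N]$. We use the notation of Lemma \ref{identity}. Constants below do not depend on $\beta$, $N$ or $I$. By \eqref{stab},
\begin{equation}\label{Dsmall}
\|\ol D\|_k\le C_k(\eps+\ell\sqrt\eps)\le C'_k\sqrt\eps .
\end{equation}
The likelihood ratio $\rho=\cE^\alpha/\cE^*$ satisfies $\dd\rho_t=\rho_t\Delta b_t\cdot\dd W_t$. Let
\[
\tau=\inf\{t:|\rho_t-1|\ge\tfrac12\}\wedge T.
\]
Then
\begin{equation}\label{compare}
\tfrac12\,\PP^*\le\PP^\alpha\le\tfrac32\,\PP^*\quad\text{on }\cF_\tau .
\end{equation}
By \eqref{incr}, $\int_0^T|\Delta b_t|^2\dd t\le C(\eps+\ol D^{\,2})$. The Markov and BDG inequalities therefore give
\begin{equation}\label{rare}
\PP^*(\tau<T)\le2^{12}\,\E^*|\rho_\tau-1|^{12}\le C\,\E^*\big[(\eps+\ol D^{\,2})^6\big]\le C\eps^6 .
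\end{equation}

\medskip\noindent
\emph{Step 3: optimality.} Stop the stochastic integral in Lemma \ref{identity} at $\tau$. The square root of its quadratic variation is $\cF_\tau$-measurable, and it is $\PP^*$-integrable by Step 1, \eqref{incr} and \eqref{Dsmall}. By \eqref{compare} and BDG, the stopped integral is a $\PP^\alpha$-martingale. Since $U_0=J_A(\alpha^*)\ge J_A(\alpha)=\E^\alpha[U_T]$, we get
\[
\E^\alpha\int_0^\tau f_t\dd t=\E^\alpha[U_\tau]-U_0\le\E^\alpha[U_\tau-U_T].
\]
The variable
\[
U_\tau-U_T=\big(Y_\tau+P_\tau\cdot D_\tau\big)-\Big(\xi-\int_\tau^Tc_t(\alpha_t)\dd t\Big)
\]
vanishes on $\{\tau=T\}$, and its norm in $L^{3/2}(\PP^\alpha)$ is at most $C$. For the first term this follows from \eqref{compare}, Step 1 and \eqref{Dsmall}. For the second it follows from the assumptions on $\xi$ and $c$. As $\{\tau<T\}\in\cF_\tau$, H\"older's inequality, \eqref{compare} and \eqref{rare} yield
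\[
\E^\alpha\int_0^\tau f_t\dd t\le C\,\PP^\alpha(\tau<T)^{1/3}\le C\eps^2 .
\]
Now use \eqref{compare}, then \eqref{rest} with $\Lambda\le N$ on $S$, and finally \eqref{Dsmall}:
\begin{align*}
\E^*\int_0^\tau g_t(\alpha_t)\dd t
&\le2\,\E^\alpha\int_0^\tau f_t\dd t+3\,\E^*\int_0^\tau|f_t-g_t(\alpha_t)|\dd t\\
&\le C\eps^2+C\Big\|\int_0^T\Lambda_t\dd t\Big\|_{3/2}\|\ol D\|_6^2+CN\eps\|\ol D\|_2
\;\le\;C\ell^2\eps+CN\eps^{3/2}.
\end{align*}
The integral over $[\tau,T]$ adds at most $N\eps\,\PP^*(\tau<T)\le CN\eps^7$. Summing over a partition of $[0,T]$ into $T/\eps$ intervals of length $\eps$, we obtain
\[
\E^*\int_0^Tg_t(\beta_t)\one_G\,\dd t\le CT\big(\ell^2+N\sqrt\eps\big).
\]
Let $\eps\to0$ and then $N\to\infty$. This proves (ii).

\medskip\noindent
\emph{Step 4: the pointwise conditions.} If $\sigma$ does not depend on $a$, then $g=\delta H^*$ and the right side of \eqref{key} is $0$. So (iii) follows from (F3).

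For (iv), fix $\beta\in\cU$ and put $a^m=\alpha^*+(\beta-\alpha^*)/m$ for $m\ge1$. Let $\beta^m=a^m$ where $|\delta\sigma(a^m)|\le m^{-2/3}$, and $\beta^m=\alpha^*$ elsewhere. By \eqref{key},
\[
\E^*\int_0^Tm\,g_t(\beta^m_t)^+\dd t\le Km^{-1/3},
\]
so $\liminf_m m\,g_t(\beta^m_t)\le0$ a.e., by Fatou's lemma. For fixed $(t,\omega)$ we have $\delta\sigma_t(a^m_t)=O(1/m)$ and $\delta b_t(a^m_t)\to0$. Hence $\beta^m_t=a^m_t$ for large $m$, and $m\,g_t(a^m_t)-m\,\delta H^*_t(a^m_t)\to0$. By (F3), for a.e.\ $(t,\omega)$,
\[
\liminf_{m\to\infty}\,m\,\delta H^*_t\Big(\alpha^*_t+\frac{a-\alpha^*_t}{m}\Big)\le0\quad\text{for all }a\in A .
\]
In the differentiable case this is \eqref{foc}. In the concave case each term of the sequence is at least $\delta H^*_t(a)$, which gives \eqref{max}.
\end{proof}

\section{Applications}

In the filtered system \eqref{kalman}, $\sigma$ depends on neither $x$ nor $a$. Parts (i) and (iii) of Theorem \ref{main} therefore give the full conclusion of \cite[Theorem 2.7]{HRT}. Every optimal response $\alpha^*=(u^*,v^*)$ comes with a solution in $(\HH^2)^5$ such that
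\begin{gather*}
\dd P_t=-\big((\kappa(t)-h(t)^2V(t))P_t+h(t)Z_t\big)\dd t+Q_t\dd W_t,\qquad P_T=0,\\
(u^*_t,v^*_t)\in\argmax_{(u,v)\in A}\big\{P_tu+(Z_t-h(t)V(t)P_t)v-c_t(u,v)\big\}\quad\text{a.e.}
\end{gather*}
With $u=0$, this is the condition used in \cite[Section 4.1]{HRT}, where the adjoint process has the opposite sign. The mean field model of \cite[Section 4.2]{HRT} corresponds to replacing $h(t)$ by $h(t)\lambda_t$ for a fixed continuous function $\lambda$. The cost need not be convex or even continuous here, so a fixed cost of working is allowed.

\section{Appendix}

The following examples are not used in the proof. They show that the restrictions in Theorem \ref{main} cannot simply be dropped. Both satisfy Assumptions 2.5 and 2.6 of \cite{HRT}, Assumption \ref{A3}, and the participation constraint. In both, $n=d=1$, $T=2$, $x_0=0$, $A=[-1,1]$ and $c=0$.

\begin{exa}[An optimal response that minimizes the Hamiltonian]\label{ex1}
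Let $\xi=R+B_2-B_1$ and
\[
(b_t,\eta_t,\sigma_t)(x,a)=\begin{cases}(a,\ a^2/2,\ -a),&t\le1,\\(\tanh x,\ 0,\ 0),&t>1.\end{cases}
\]
The coefficients are bounded and smooth in $(x,a)$. For every control, $e^{X^\alpha_1}=1/\cE^\alpha_1$, so $\E^\alpha[e^{X^\alpha_1}]=1$. Since $1+\tanh x=e^x/\cosh x\le e^x$,
\[
J_A(\alpha)=R+\E^\alpha[\tanh X^\alpha_1]\le R=J_A(0).
\]
Thus $\alpha^*=0$ is optimal, with $X=0$ and $b^*=0$. The unique solution of \eqref{eqY}--\eqref{eqP} in $\HH^2$ has $Z_t=\one_{\{t>1\}}$, $P_t=\min(1,2-t)$ and $Q=0$. For $t<1$ we find $H^*_t(X_t,a)=a^2/2$. So $\alpha^*_t$ is the strict minimizer, and \eqref{max} fails. On the other hand $g_t(a)=-a^2/2$, in agreement with \eqref{key}.
\end{exa}

\begin{exa}[An adjoint process outside $\HH^2$]\label{ex2}
Let $\gamma=|B_1|^{1/2}$ and
\[
\eta=0,\qquad\sigma_t(x,a)=x,\qquad b_t(x,a)=(\gamma+x)\one_{\{t>1\}} .
\]
Nothing depends on $a$, so every control is optimal. We have $X=0$ and $\PP^*=\PP$ on $\cF_1$. The density is a martingale by Novikov's criterion, and $\E[(\cE^*_2)^p]=\E[e^{p(p-1)|B_1|/2}]<\infty$ for every $p>1$.

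Since $\gamma$ is unbounded, there is an $\cF_1$-measurable $\zeta\in L^2$ with $\gamma\zeta\notin L^2$. Take
\[
\xi=R+\zeta(B_2-B_1-\gamma)=R+\zeta(W_2-W_1).
\]
Then $Z_t=\zeta\one_{\{t>1\}}$. By \eqref{gen}, the adjoint equation on $[1,2]$ is
\[
\dd P_t=-(\gamma P_t+Q_t+\zeta)\dd t+Q_t\dd W_t,\qquad P_2=0 .
\]
Suppose that it has a solution in $\HH^2\times\HH^2$. On each $\cF_1$-measurable event $\{\gamma\le k\}$ the generator is uniformly Lipschitz, so uniqueness in (F2) forces $Q=0$ and $P_t=\zeta\int_0^{2-t}e^{\gamma s}\dd s$ on $[1,2]$. Then $|P_t|\ge\frac12(2-t)^2|\gamma\zeta|$, which contradicts $P\in\HH^2$.
\end{exa}

\end{document}
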